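# Exact Tail of the Spectral Density of Sparse Sample Covariance Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rigorously determine the upper tail of the limiting eigenvalue distribution of $J=A^{\rm T}A$, where $A$ is an $M\times N$ sparse random matrix with bounded elements. For binary nonzero elements, we evaluate the mass of every interval of length at least $3/\mu$ at a large spectral position $\mu$. Up to a small displacement of the endpoints, the relative error decays faster than any power of $\mu$. The tail consists of Gaussian peaks separated by exponentially deep valleys, and each peak splits into a hierarchy of narrower ones. When $M/N<1$, the peaks given by the single defect approximation are exponentially negligible, even in the valleys.

PACS: 02.50.-r; 02.10.Yn

Keywords: sample covariance matrices; sparse random matrices; spectral tails

## 1 Introduction

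The statistics of sample covariance matrices goes back to Wishart [1]. Up to normalization, such a matrix is $J=A^{\rm T}A$, where $A$ is an $M\times N$ data matrix. When $A$ is large and dense, with independent elements of a common law and finite variance, the scaled eigenvalues follow the Marčenko–Pastur law [2], whose support is bounded.

A sparse $A$ produces an unbounded tail. Let its elements be independent with distribution

$$\Big(1-\frac pN\Big)\delta_0+\frac pN\,\Pi ,\qquad \Pi(\{0\})=0,\tag{1.1}$$

and let $N\to\infty$ with $p>0$ fixed and $M/N\to\alpha\in(0,1]$. The averaged eigenvalue distribution of $J$ converges weakly to a probability measure $\rho$ [3, 4]. It is characterized by cavity equations [5] with no known closed solution. For the binary distribution $\Pi=(\delta_1+\delta_{-1})/2$, Nagao and Tanaka [6] studied the tail using the replica method and the single defect approximation (SDA) of [7, 8]. They obtained delta peaks with the envelope

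$$\rho_{\rm SDA}(\mu)\sim\frac{e^{-\alpha p}}{\sqrt{2\pi\mu}}\exp\Big[-\mu\ln\frac{\mu}{\alpha pe}\Big],\tag{1.2}$$

an analogue of the Rodgers–Bray formula [9]. They also observed that these peaks carry less weight than their numerical data require.

Rigorous work on large eigenvalues has concentrated on the extreme eigenvalues of finite graphs. These are governed by vertices of high degree [10–12]; rectangular matrices of logarithmic mean degree are treated in [13]. The closest work is that of Hiesmayr and McKenzie [14] on the Erdős–Rényi graph of constant mean degree $d$. They showed that the squares of its $\exp(\ln^{1/8}N)$ largest eigenvalues are close to $k+s/k+(d^2+d)/k$. Here $k$ and $s$ count the first and second neighbors of a vertex, and they occur with Poisson weights. That result concerns a vanishing fraction of the spectrum, with $s/k$ close to $d$, and does not determine the tail of the limiting measure. For that measure, Bordiga, Cipolloni and Salvi [15] recently proved that the absolutely continuous density is positive almost everywhere if $d>1$. We know of no earlier sharp evaluation of its tail, or of the tail of $\rho$.

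In this paper we give such an evaluation. Put

$$q=\alpha p,\qquad \pi_a(k)=\frac{e^{-a}a^k}{k!},\qquad \kappa=\begin{cases}\alpha,&\alpha<1,\\ 2,&\alpha=1.\end{cases}\tag{1.3}$$

Our main result (Theorem 2) states that, in the binary case, $\rho$ agrees throughout the tail, down to the scale $1/\mu$, with the explicit measure

$$\nu=\kappa\sum_{k\ge1}\ \sum_{s\ge0:\ |s/k-q|\le1}\pi_p(k)\,\pi_{qk}(s)\ \delta_{\,k+s/k+(1+p)s/k^2}.\tag{1.4}$$

In particular, (1.2) underestimates the tail by a factor $\alpha^{-\mu}\mu^{O(1)}$. It also misses a periodic term of order $\mu$ in the exponent. The case $\alpha=1$ covers the squared adjacency eigenvalues of the Erdős–Rényi graph, which has the same local limit.

In §2 we attach a number $\Lambda$ to each vertex of high degree, and in §3 we reduce the tail of $\rho$ to the law of $\Lambda$. In §4 we obtain the tail and the high moments for every bounded $\Pi$. The main result is derived in §5. In §6 we resolve the peaks on all polynomial scales.

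## 2 Local Tree Method

We assume that $\Pi$ has bounded support, scaled so that $\max\{|w|:w\in{\rm supp}\,\Pi\}=1$. The parameter $\mu$ is large, and $C,c$ denote positive constants independent of it. We write $O(\mu^{-\infty})$ for a quantity that is $O(\mu^{-n})$ for every $n$. A probability $1-O(\mu^{-\infty})$ is called *overwhelming*. Averages are denoted by $\langle\cdot\rangle$. We often use

$$\sum_{k\ge t}\pi_a(k)\le(ea/t)^t,\qquad t\ge a.\tag{2.1}$$

Let $G$ be the bipartite graph of rows and columns, with an edge of weight $A_{jl}$ whenever $A_{jl}\ne0$. Let $H$ be its weighted adjacency matrix. For $x>0$, the eigenvalues of $J$ above $x$ correspond to those of $H$ above $\sqrt x$.

As $N\to\infty$, a ball of fixed radius around a vertex converges in total variation to the corresponding ball of a Galton–Watson tree. The offspring numbers of this tree are Poisson, with means $a,b,a,b,\dots$ in successive generations. Its edge weights are independent with law $\Pi$. We have $(a,b)=(p,q)$ for a row and $(a,b)=(q,p)$ for a column. Hence the mean number of vertices with a given local property, divided by $N$, tends to its measure under

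$$\mathcal P=\alpha\,\mathbb P_{\rm row}+\mathbb P_{\rm col}.\tag{2.2}$$

Set $R=\lceil\ln^2\mu\rceil$. A vertex of degree greater than $0.95\mu$ is a *hub*. A hub is a *single defect* if:

- its degree is at most $2\mu$;
- its ball of radius $2R+4$ is a tree;
- all other vertices of this ball have degree at most $\mu/10$.

Let $\mathcal G$ be the event that the root $o$ is a single defect.

Let $o$ have neighbors $i=1,\dots,k$, attached with weights $w_i$. Let $c_j(i)$ be the sum, over closed walks of length $2j$ from $i$ that avoid $o$, of the products of the edge weights. On a tree each product is nonnegative. Define

$$T_j=\sum_{i=1}^kw_i^2c_j(i),\qquad F(z)=\sum_{j=0}^RT_jz^{-j}.\tag{2.3}$$

Since $F$ is nonincreasing, the equation $F(z)=z$ has a unique positive solution, which we call $\Lambda$.

We first bound $F$ on $\mathcal G$ for $z\ge0.9\mu$. Truncate the tree at depth $R+1$. For $v\neq o$, let $h_v$ be the generating function of closed walks from $v$ in its subtree, with a factor $z^{-j}$ for length $2j$. Splitting a walk at its returns to $v$ gives

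$$h_v=\Big(1-z^{-1}\sum_uw_u^2h_u\Big)^{-1},$$

where $u$ runs over the children of $v$. Induction from the leaves gives $1\le h_v\le1.2$. With $d_v=\sum_uw_u^2$, it follows that $z(h_v-1)=h_v\sum_uw_u^2h_u\le1.44\,d_v$. Therefore

$$z(h_v-1)-d_v=\sum_uw_u^2(h_vh_u-1),\qquad h_vh_u-1\le\min\{1,\,2(d_v+d_u)/z\}.$$

Now $c_1(i)=d_i$, $c_2(i)=d_i^2+\sum_uw_u^2d_u$ and $F\le\sum_iw_i^2h_i$. Consequently

$$T_0+\frac{T_1}z\le F(z)\le T_0+\frac{T_1}z+\frac1z\sum_iw_i^2\min\Big\{c_1(i),\frac{2c_2(i)}z\Big\}\le T_0+\frac{2T_1}z .\tag{2.4}$$

Next we condition on $k\in(0.95\mu,2\mu]$ and on $w_1,\dots,w_k$. Suppose that $T_0\le\mu-u$ with $u\ge4$. By (2.4), the event $\mathcal G\cap\{\Lambda\ge\mu-1\}$ forces $T_1\ge\mu u/3$. Since $T_1$ is dominated by a Poisson variable of mean $2p\mu$, (2.1) gives a constant $u_0$ such that

$$\mathbb P(\mathcal G,\ \Lambda\ge\mu-1\mid k,w)\le e^{-\mu u/3}\qquad\text{if }T_0\le\mu-u,\ u\ge u_0.\tag{2.5}$$

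Under the same conditioning, consider the non-root vertices within distance $2R+4$. The mean number of them with at least $t$ children is at most

$$\mu\,C^R(C/t)^t.\tag{2.6}$$

Thus, for any fixed $\eta\in(0,1/2)$, all their degrees are at most $\mu^\eta$ with overwhelming probability. In that case $\mathcal G$ holds and $T_j\le2\mu^{1+2\eta j}$ for $j\le R$.

For fixed $j$, the $c_j(i)$ are independent and identically distributed, with all moments finite. Write $m_j$ for their mean. Expanding the power gives $\langle(T_j-m_jT_0)^{2n}\rangle=O(\mu^n)$ for every $n$. Markov's inequality and the choice $\eta=1/(20(r+1))$ now yield the following.

**Lemma 1.** *Fix $r\ge1$. Given $k\in(0.95\mu,2\mu]$ and $w_1,\dots,w_k$, with overwhelming probability $\mathcal G$ holds and*

$$|T_j-m_jT_0|\le\mu^{0.6}\quad(j\le r),\qquad F(z)=\sum_{j=0}^rT_jz^{-j}+O(\mu^{-r+0.1})\quad(z\ge0.9\mu).\tag{2.7}$$

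*The estimates are uniform in $k$ and $w$. They remain uniform if the offspring mean of the $k$ neighbors of the root is changed to any $\beta$ in a bounded subset of $[0,\infty)$, with the $m_j$ changed accordingly.*

## 3 Single Defect Reduction

We now compare $\rho$ with the measure $Q(\cdot)=\mathcal P(\mathcal G,\ \Lambda\in\cdot)$, which depends on $\mu$. The idea of sorting vertices by degree comes from [10]. Here the discarded configurations must be rare enough to be negligible even in the valleys of the spectrum. Throughout this section $x\ge\mu-1$.

Consider first the ball of radius $R+1$ around a single defect, and let $\lambda$ exceed the norm of $H$ restricted to it. The Schur complement of $\lambda-H$ at the root of this ball is positive. Its Neumann expansion, with the nonnegative terms $j>R$ omitted, gives $\lambda^2>F(\lambda^2)$. The ball therefore has an eigenvalue at least $\sqrt\Lambda$. The balls of distinct single defects are disjoint and not adjacent. Cauchy interlacing and the limit $N\to\infty$ give

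$$\rho(x,\infty)\ge Q(x,\infty),\tag{3.1}$$

first at continuity points and then everywhere by right continuity.

For the converse, put $K=\mu^{3/4}$ and call a vertex *heavy* if its degree exceeds $K$, and *light* otherwise. Call a vertex *exceptional* if it is a hub but not a single defect, or if it has more than $K$ heavy neighbors.

By (2.1) and (2.6), the first alternative has measure at most $\exp[-(0.95+0.1-o(1))\mu\ln\mu]$. The number of heavy neighbors of the root is Poisson with mean at most $e^{-K}$. The second alternative thus has measure at most $2e^{-K^2}$. Hence

$$\mathcal P(o\text{ is exceptional})\le\mathcal E:=e^{-1.04\,\mu\ln\mu}.\tag{3.2}$$

Let $\epsilon=100\mu\,(0.98)^{2R}=O(\mu^{-\infty})$. Delete from $G$ all exceptional vertices and all single defects with $\Lambda>x-\epsilon$. Call the remaining graph $G'$. We claim that every tree $\mathcal T\subset G'$ has norm at most $\lambda=\sqrt x$. The terms hub and heavy continue to refer to degrees in $G$.

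Let $H_0$ be the matrix of the forest obtained by removing the hubs from $\mathcal T$. Root its components, and put $\Delta=0.95\mu$. For a parent $u$ and a child $v$, use

$$2|f_uf_v|\le t^{-1}f_u^2+tf_v^2,$$

with $t=\sqrt\Delta$ if $u$ is heavy and $v$ is light, and $t=\sqrt K$ otherwise. Sum over the edges. A light vertex receives a coefficient at most $\sqrt\Delta+K/\sqrt K$. A heavy vertex receives at most $\sqrt K+\Delta/\sqrt\Delta+K/\sqrt K$. Thus

$$\|H_0\|\le\sqrt\Delta+2\sqrt K\le0.98\,\lambda.\tag{3.3}$$

Let $V$ be the block joining the hubs of $\mathcal T$ to the other vertices. Its columns have disjoint supports, so $\|V\|^2\le2\mu$. Consider the expansion

$$\lambda V^{\rm T}(\lambda-H_0)^{-1}V=\sum_{n\ge0}\lambda^{-n}V^{\rm T}H_0^nV.\tag{3.4}$$

The terms $n\le2R+1$ are diagonal, because the hubs are more than $2R+4$ apart. Their sum at a hub is at most $F(x)\le F(\Lambda)=\Lambda\le x-\epsilon$. By (3.3), the other terms have total norm at most $\epsilon$. Hence the Schur complement $\lambda-V^{\rm T}(\lambda-H_0)^{-1}V$ is nonnegative. Since the spectrum of a tree is symmetric, the claim follows.

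Let $H'$ be the matrix of $G'$. Its degrees are at most $2\mu$. For fixed $n$, on average all but $o(N)$ of its balls of radius $n$ are trees. The claim therefore gives

$$\langle{\rm Tr}\,H'^{\,2n}\rangle\le(M+N)x^n+o(N).$$

As $n$ is arbitrary, $H'$ has on average $o(N)$ eigenvalues above $\sqrt y$ for each $y>x$. Restoring a deleted vertex adds at most one such eigenvalue. Letting $N\to\infty$ and then $y\downarrow x$, we obtain

$$\rho(x,\infty)\le Q(x-\epsilon,\infty)+\mathcal E.\tag{3.5}$$

For an interval $I$ with endpoints $x_1<x_2\le\infty$ and a real $\delta$, write $I^{\delta}=[x_1-\delta,\,x_2+\delta]$. Taking differences in (3.1) and (3.5), we arrive at the required reduction.

**Proposition 1.** *For large $\mu$ and every interval $I\subset[\mu-\frac12,\infty)$,*

$$Q(I^{-2\epsilon})-\mathcal E\le\rho(I)\le Q(I^{2\epsilon})+\mathcal E.\tag{3.6}$$

## 4 Bounded Distribution

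Let $Y=\sum_{i=1}^kw_i^2$, where $k$ is Poisson with mean $p$ and the $w_i$ are independent with law $\Pi$. This is the limiting squared norm of a row of $A$, that is, $T_0$ for a row root. Put

$$\Theta(x)=\mathbb P(Y>x),\qquad m=q\int w^2\,\Pi({\rm d}w).\tag{4.1}$$

We have $Y\le k$. For each $\eta>0$, the number of terms with $w_i^2\ge1-\eta$ is Poisson with positive mean. These two facts give $\Theta(x)=e^{-(1+o(1))x\ln x}$. In particular, $\mathcal E$ and $\mathbb P(k>2\mu)$ are negligible below.

The identity $k\pi_p(k)=p\pi_p(k-1)$ gives, with an independent weight $w$,

$$\langle Y1_{Y>x}\rangle=p\langle w^21_{Y+w^2>x}\rangle\ge c\,\Theta(x-\tfrac12).$$

Splitting at $Y=2x$ shows that the left side is at most $3x\Theta(x)$ for large $x$. By iteration,

$$\Theta(x-u)\le(Cx)^{2u+2}\,\Theta(x),\qquad u\ge0,\ x\ge1.\tag{4.2}$$

For a row root $m_1=m$. Lemma 1 with $r=1$ shows that, with overwhelming conditional probability,

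$$F(z)=T_0(1+m/z)+O(\mu^{-0.4}),\qquad |z-\mu|\le1.\tag{4.3}$$

Put $y_\pm=\mu-m\pm\mu^{-1/3}$. When (4.3) holds, $T_0>y_+$ implies $\Lambda>\mu$, and $T_0\le y_-$ implies $\Lambda\le\mu-\epsilon$. The first implication gives

$$\mathbb P_{\rm row}(\mathcal G,\Lambda>\mu)\ge(1-O(\mu^{-\infty}))\,\Theta(y_+).$$

For the upper bound, divide $T_0\le y_-$ into the ranges $(y_--u-1,\,y_--u]$ with $u=0,1,\dots$. By (4.2), the range $u$ has probability at most $(C\mu)^{2u+4}\Theta(y_-)$. In it, the conditional probability of $\mathcal G\cap\{\Lambda>\mu-\epsilon\}$ is $O(\mu^{-\infty})$ by the second implication. For $u\ge u_0$ it is at most $e^{-\mu u/3}$ by (2.5). Summation gives

$$\mathbb P_{\rm row}(\mathcal G,\Lambda>\mu-\epsilon)\le(1+O(\mu^{-\infty}))\,\Theta(y_-).$$

The same argument applies to columns, with $p$ and $q$ exchanged. If $\alpha=1$, it doubles the result. If $\alpha<1$, then $\pi_q(k)\le e^p\alpha^k\pi_p(k)$, so that $\mathbb P_{\rm col}(T_0>x)\le e^p\alpha^x\Theta(x)$. By (4.2), the columns then contribute an exponentially small fraction. Together with (3.1) and (3.5), this proves the following.

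**Theorem 1.** *For every bounded $\Pi$ scaled as in §2, as $\mu\to\infty$,*

$$(1-O(\mu^{-\infty}))\,\kappa\,\Theta(\mu-m+\mu^{-1/3})\le\rho(\mu,\infty)\le(1+O(\mu^{-\infty}))\,\kappa\,\Theta(\mu-m-\mu^{-1/3}).\tag{4.4}$$

The moments of such measures are known through recursions [4, 16], and Theorem 1 gives their exact growth. Write the $n$-th moment as $\int n\mu^{n-1}\rho(\mu,\infty)\,{\rm d}\mu$. The tail at $\mu=n/\ln n$ shows that it is at least $n^{(1-o(1))n}$, so the range $\mu\le n^{0.9}$ is negligible. The same holds for $\langle(Y+m)^n\rangle$. In the remaining range, the displacement in (4.4) is at most $n^{-0.3}$. It changes an $n$-th power by a factor $(1+O(n^{-1.2}))^n\to1$. Hence

$$\int\mu^n\rho({\rm d}\mu)\sim\kappa\,\langle(Y+m)^n\rangle,\qquad n\to\infty.\tag{4.5}$$

## 5 Binary Distribution

From now on $w^2=1$. Then $T_0=k$, and $T_1=s$ is the number of second neighbors of the root. For either type of root, define

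$$W(k,s)=\pi_a(k)\pi_{bk}(s),\qquad x_{k,s}=k+\frac sk+\frac{(1+a)s}{k^2}.\tag{5.1}$$

Here $W(k,s)$ is the probability of the pair $(k,s)$. For $a=b$ and $s/k\to b$, these are the weights and, to the order given there, the positions of [14]. We call $x_{k,s}$ a *tooth* of the $k$-th *comb*.

Let $I$ be an interval with left endpoint $\mu$ and length between $3/\mu$ and $1$. Put $\delta=\mu^{-4/3}$. By Proposition 1, it suffices to estimate $Q(I^{\pm\delta/2})$.

**The relevant pairs.** Fix a large constant $B$. Call $(k,s)$ *admissible* if $\mu-B\le k\le\mu+2$ and $s\le2Bk$. Suppose that $\mathcal G$ holds and $\Lambda\in[\mu-1,\mu+2]$. Since $\Lambda\ge k+s/\Lambda$, the pair is admissible unless $k=\mu-u$ with $u>B$. In that case $\pi_a(k)\le e^{C\mu}\mu^{u-\mu}$. By (2.5), the inadmissible pairs contribute at most

$$\mu^{-\mu}e^{(C-B/4)\mu}\tag{5.2}$$

to $Q[\mu-1,\mu+2]$, with $C$ independent of $B$.

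**The position of $\Lambda$.** Condition on an admissible pair and put $\beta=s/k$. Let $\mathbb P_\beta$ be the law in which the $k$ neighbors of the root have offspring mean $\beta$. Given $T_1=s$, it agrees with the original law, and $\mathbb P_\beta(T_1=s)\ge c/\sqrt\mu$. Therefore

$$\mathbb P(\,\cdot\mid k,s)\le C\sqrt\mu\ \mathbb P_\beta(\cdot).\tag{5.3}$$

Under $\mathbb P_\beta$ we have $m_2=\beta^2+(1+a)\beta$. Lemma 1 with $r=2$ gives

$$\Lambda=k+\frac s\Lambda+\frac{km_2}{\Lambda^2}+O(\mu^{-1.4}).$$

It follows that $\Lambda=k+\beta+O(1/\mu)$, and then $s/\Lambda=\beta-\beta^2/k+O(\mu^{-2})$. Thus, with overwhelming probability given $(k,s)$,

$$\mathcal G\text{ holds and }|\Lambda-x_{k,s}|\le C\mu^{-1.4}<\delta/2.\tag{5.4}$$

The weights $W$ vary exponentially in $s$, so we also need to control the failure of (5.4). In one direction, $\Lambda\le\mu+2$ implies

$$\Lambda\ge k+\frac{s}{\mu+2}\ge x_{k,s}-\frac C\mu.\tag{5.5}$$

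In the other direction, $\Lambda\le F(k)$ and (2.4) give $k(\Lambda-x_{k,s})\le\sum_i\xi_i$ on $\mathcal G$, where $\xi_i=\min\{c_1(i),2c_2(i)/k\}$. Under $\mathbb P_\beta$ the $\xi_i$ are independent. For every fixed $t>0$,

$$\langle e^{t\xi_i}\rangle_\beta\le1+t\langle\xi_ie^{t\xi_i}\rangle_\beta\le1+\frac{2t}k\langle c_2e^{tc_1}\rangle_\beta=1+O(1/k).$$

With (5.3), this gives

$$\mathbb P(\mathcal G,\ \Lambda\ge x_{k,s}+u/k\mid k,s)\le C_t\sqrt\mu\,e^{-tu}.\tag{5.6}$$

**Teeth outside the interval.** Fix the type of root and an admissible $k$. Since $\Lambda\ge k$, there is no contribution to $Q(I^{\delta/2})$ if $k>\sup I^{\delta/2}$. Otherwise $I^\delta$ contains a nonempty run of teeth $s_1\le s\le s_2$, because the comb starts at $k$ and has spacing below $2/\mu$.

By (5.5), a tooth $s_2+u$ with $u\ge1$ can contribute only if $u\le C$. Its weight is then at most $\mu^{O(1)}W(k,s_2)$. By (5.4), it contributes $O(\mu^{-\infty})W(k,s_2)$.

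A tooth $s_1-u$ with $u\ge1$ has weight at most $(2B/b)^uW(k,s_1)$. Its distance from $I^{\delta/2}$ is at least $\delta/2+(u-1)/k$. The geometric mean of the bounds from (5.4) and (5.6) shows that it contributes with conditional probability $O(\mu^{-\infty})e^{-tu/2}$. For large fixed $t$, the sum over $u$ is $O(\mu^{-\infty})W(k,s_1)$.

Let $\tilde\nu$ give mass $\alpha W$ to each admissible row tooth and $W$ to each admissible column tooth. Apart from the term (5.2), we have shown the first of the inequalities

$$Q(I^{\delta/2})\le(1+O(\mu^{-\infty}))\,\tilde\nu(I^\delta),\qquad Q(I^{-\delta/2})\ge(1-O(\mu^{-\infty}))\,\tilde\nu(I^{-\delta}).\tag{5.7}$$

The second follows directly from (5.4).

**The dominant teeth.** We now replace $\tilde\nu$ by the measure $\nu$ of (1.4). For large $B$ we have $\nu\le\tilde\nu$ on $I^\delta$. Introduce

$$\Gamma_b(\beta)=\beta\ln\frac\beta b-\beta+b,\qquad\Psi_b(x)=\min_{k\in\mathbb Z,\ k\le x}\Gamma_b(x-k).\tag{5.8}$$

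The function $\Psi_b$ is bounded and has period one. On bounded subsets of $[0,\infty)$, $\Gamma_b$ has modulus of continuity $O(t\ln(1/t))$. Stirling's formula therefore gives, for admissible pairs,

$$W(k,s)=\mu^{O(1)}(ea/\mu)^\mu e^{-\mu\Gamma_b(x-k)}\qquad\text{if }x\ge k,\ |x-x_{k,s}|\le2/\mu.\tag{5.9}$$

There is a $c_0>0$ such that, for all $b\in[q,p]$ and $k\le x$,

$$|x-k-b|\ge1-c_0\quad\Longrightarrow\quad\Gamma_b(x-k)\ge\Psi_b(x)+c_0.\tag{5.10}$$

To see this, take $c_0<q$ and move $x-k$ by one unit toward $b$. By convexity, $\Gamma_b$ decreases by at least $\Gamma_b(b\pm(1-c_0))-\Gamma_b(b\mp c_0)$, where the upper signs apply if $x-k>b$. For small $c_0$ this exceeds $c_0$, uniformly in $b$.

Every minimizer $\beta=x-k$ in (5.8) thus satisfies $|\beta-b|<1-c_0$. At a minimizer,

$$\partial_b\Gamma_b(\beta)=\frac{b-\beta}b\ge-\frac{1-c_0}b.$$

As a function of $b\in[q,p]$, $\Psi_b(x)$ is a minimum of finitely many smooth functions. We may therefore integrate this bound from $q$ to $p$, which yields

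$$\ln q-\Psi_p(x)\le\ln p-\Psi_q(x)-c_0\ln(1/\alpha).\tag{5.11}$$

In view of (5.9), this says that rows dominate columns at every $x$ when $\alpha<1$.

Put $U(x)=(ep/\mu)^\mu e^{-\mu\Psi_q(x)}$. For $x\in I^{\pm\delta}$, the row comb that attains $\Psi_q(x)$ has a tooth in $I^{\pm\delta}$ within $2/\mu$ of $x$. By (5.10), this tooth belongs to $\nu$. Hence

$$\nu(I^{\pm\delta})\ge\mu^{-C}U(x),\qquad x\in I^{\pm\delta}.\tag{5.12}$$

For $B$ large enough, both $\mathcal E$ and (5.2) are exponentially smaller than this.

By (5.9)–(5.11), each tooth of $\tilde\nu-\nu$ in $I^\delta$ has weight at most $e^{-c\mu}U(x_{k,s})$. There are $O(\mu)$ such teeth. Thus (5.12) gives $\tilde\nu(I^\delta)=(1+O(\mu^{-\infty}))\nu(I^\delta)$, and (5.7) holds with $\nu$ in place of $\tilde\nu$.

Finally, consider an interval of length greater than one. Near $y$, the measure $\nu$ has $O(y)$ atoms per unit length. We can therefore cut the interval into pieces of length between $1/4$ and $1$, at points $y$ farther than $2y^{-4/3}$ from every atom. The bounds for the pieces then add without overlap or omission. We have proved our main result.

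**Theorem 2.** *Let $\Pi$ be binary, $p>0$ and $0<\alpha\le1$, and let $\nu$ be given by (1.4). Put $\delta=\mu^{-4/3}$. Uniformly over all intervals $I$, finite or infinite, with left endpoint $\mu$ and length at least $3/\mu$,*

$$(1-O(\mu^{-\infty}))\,\nu(I^{-\delta})\le\rho(I)\le(1+O(\mu^{-\infty}))\,\nu(I^{\delta}).\tag{5.13}$$

If no atom of $\nu$ lies within $\delta$ of an endpoint, then $\rho(I)=(1+O(\mu^{-\infty}))\nu(I)$. The excluded endpoints fill a fraction $O(\mu^{-1/3})$ of a unit interval near $\mu$.

Let us draw two explicit consequences. The first concerns the shortest intervals. They contain $O(1)$ atoms, so (5.9) and (5.12) give

$$\ln\rho[\mu,\mu+3/\mu]=-\mu\ln\frac{\mu}{pe}-\mu\,\Psi_{q}(\mu)+O(\ln\mu),\tag{5.14}$$

provided that ${\rm dist}(\mu,\mathbb Z)>4/\mu$. This proviso avoids the jumps that $\Psi_q$ has at the integers when $q$ is small. Since $\Psi_q$ vanishes only on $q+\mathbb Z$, the peaks lie at $k+q$ and the valleys between them are exponentially deep.

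The second concerns the whole tail. Let $k$ be an integer nearest to $\mu-q$, and put $t=(\mu-k-q)\sqrt{k/q}$. The combs above $k$ contribute $(1+o(1))\kappa\pi_p(k+1)$, and those below $k$ contribute exponentially less. Up to an equally small error, the comb $k$ contributes

$$\kappa\,\pi_p(k)\,\mathbb P\big(s\ge qk+t\sqrt{qk}+O(1)\big),$$

where $s$ is Poisson with mean $qk$. Let $\bar\Phi$ be the standard normal tail. By Cramér's moderate deviation theorem [17], this probability is $(1+o(1))\bar\Phi(t)$ uniformly for $t\le\ln k$. For larger $t$, both quantities are $o(1/k)$. Therefore, as $\mu\to\infty$ through all real values,

$$\rho(\mu,\infty)\sim\kappa\,\frac{e^{-p}p^k}{k!}\left[\bar\Phi\Big((\mu-k-q)\sqrt{k/q}\Big)+\frac pk\right].\tag{5.15}$$

The $k$-th peak thus has asymptotic mass $\kappa\pi_p(k)$ and a Gaussian profile of variance $q/k$.

We can now identify what SDA computes. The peaks of [6] are located at the solutions of $\mu=k\tau(\mu)$, and the stationary point equations there give $\tau=1+p/\mu+O(\mu^{-2})$. They therefore lie at $k+p+o(1)$, with asymptotic weights $\pi_q(k)$. These are the centers and masses of the column combs. For $\alpha<1$, (5.11) shows that the row combs cover them everywhere.

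## 6 Hierarchy of Peaks

Each tooth has its own internal structure, determined by $T_2,T_3,\dots$. The use of further local statistics to refine individual eigenvalues was suggested in [14]. We carry out the refinement for $\rho$ to every fixed order $r$.

Consider a row root of degree $k$, and take $\mu=k+q$. Let $\mathbf m=(m_1,\dots,m_r)$ and $\Sigma_r$ be the mean and covariance of $(c_1(i),\dots,c_r(i))$. For example,

$$m_1=q,\qquad m_2=q(1+q+p),\qquad\det\Sigma_2=q^2(2q+p).$$

The vector $\mathbf T=(T_1,\dots,T_r)$ is a sum of $k$ independent copies of this integer vector.

For each $\ell\ge0$, the subtree at $i$ is a path of $\ell$ edges starting at $i$ with positive probability. Passing from $\ell-1$ to $\ell$ edges leaves $c_1,\dots,c_{\ell-1}$ unchanged and increases $c_\ell$ by one. The differences of possible values therefore generate $\mathbb Z^r$, and $\Sigma_r$ is nonsingular. Under this condition and with finite second moments, the lattice local limit theorem [18] states that, uniformly in $\mathbf t\in\mathbb Z^r$,

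$$\mathbb P(\mathbf T=\mathbf t\mid k)=g_k(\mathbf t)+o(k^{-r/2}),\qquad g_k(\mathbf t)=\frac{\exp\left[-\frac1{2k}(\mathbf t-k\mathbf m)^{\rm T}\Sigma_r^{-1}(\mathbf t-k\mathbf m)\right]}{(2\pi k)^{r/2}\sqrt{\det\Sigma_r}}.\tag{6.1}$$

For $|\mathbf t-k\mathbf m|\le k^{0.7}$, let $y_{k,\mathbf t}=k+q+o(1)$ be the positive zero of

$$f_{\mathbf t}(z)=z-k-\sum_{j=1}^rt_jz^{-j}-k\,m_{r+1}z^{-r-1}.\tag{6.2}$$

For $z\ge k$ we have $1\le f_{\mathbf t}'\le2$. Suppose that $\mathbf t$ and $\mathbf t'$ first differ in the coordinate $j$. Then $|f_{\mathbf t}-f_{\mathbf t'}|\ge k^{-j}(1-O(k^{-0.3}))$ near $\mu$, so that $|y_{k,\mathbf t}-y_{k,\mathbf t'}|\ge k^{-r}/3$. In particular, the intervals

$$I_{k,\mathbf t}=[\,y_{k,\mathbf t}-k^{-r-1/3},\ y_{k,\mathbf t}+k^{-r-1/3}\,]\tag{6.3}$$

are disjoint for large $k$.

Lemma 1, applied with $r+1$, gives $|\Lambda-y_{k,\mathbf T}|=O(k^{-r-0.4})$ with overwhelming probability. Hence

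$$\mathbb P(\mathcal G,\ \Lambda\in I_{k,\mathbf t}^{\pm2\epsilon}\mid k)=\mathbb P(\mathbf T=\mathbf t\mid k)+O(k^{-\infty}).\tag{6.4}$$

If $\alpha=1$, the columns of degree $k$ give the same contribution. All other roots contribute $O(k^{-\infty})\pi_p(k)$ to $Q[\mu-\frac14,\mu+\frac14]$, for the following reasons.

- Degrees outside $[\mu-B,\mu+2]$ are covered by (5.2).
- A row of degree $k'\ne k$ in this range has $\pi_p(k')\le k^C\pi_p(k)$. By Lemma 1, it satisfies $\Lambda=k'+q+o(1)$ with overwhelming probability. The same holds for columns when $\alpha=1$.
- For $\alpha<1$, the columns in this range have total weight at most $k^C\alpha^k\pi_p(k)$.

Proposition 1 now gives the following.

**Theorem 3.** *Let $\Pi$ be binary, and fix $r\ge1$ and $D>0$. As $k\to\infty$, uniformly over $\mathbf t\in\mathbb Z^r$ with $|\mathbf t-k\mathbf m|\le D\sqrt k$,*

$$\rho(I_{k,\mathbf t})\sim\kappa\,\pi_p(k)\,g_k(\mathbf t).\tag{6.5}$$

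For large $D$, these $O(k^{r/2})$ intervals carry all but an arbitrarily small fraction of the $k$-th peak. At each resolution $k^{-r}$, the peak therefore occupies of order $k^{r/2}$ cells, as a Cantor measure of dimension $1/2$ would. This is compatible with [15], because $r$ is fixed while $k\to\infty$.

## 7 Summary

We reduced the upper tail of the spectrum of $J=A^{\rm T}A$ to a problem with a single vertex of high degree, with an error that is negligible even between the peaks. For bounded elements, the tail is that of the squared norm of a row, shifted by $m$ and multiplied by $\kappa$. For binary elements, we obtained the local law (5.13), the periodic exponent (5.14), the exact tail (5.15) and the splitting (6.5). These replace the SDA formula (1.2). The results are asymptotic in $\mu$ at fixed $p$ and $\alpha$, with the limit $N\to\infty$ taken first. The inner edge, unbounded $\Pi$ and eigenvector localization are not treated here.

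## References

1. J. Wishart, Biometrika **20A** (1928) 32.
2. V.A. Marčenko and L.A. Pastur, Math. USSR-Sbornik **1** (1967) 457.
3. C. Bordenave and M. Lelarge, Random Struct. Algorithms **37** (2010) 332.
4. V. Vengerovsky, J. Math. Phys. Anal. Geom. **10** (2014) 240; arXiv:1507.07529.
5. T. Rogers, I. Pérez Castillo, R. Kühn and K. Takeda, Phys. Rev. **E78** (2008) 031116.
6. T. Nagao and T. Tanaka, J. Phys. **A40** (2007) 4973.
7. G. Biroli and R. Monasson, J. Phys. **A32** (1999) L255.
8. G. Semerjian and L.F. Cugliandolo, J. Phys. **A35** (2002) 4837.
9. G.J. Rodgers and A.J. Bray, Phys. Rev. **B37** (1988) 3557.
10. M. Krivelevich and B. Sudakov, Combin. Probab. Comput. **12** (2003) 61.
11. F. Benaych-Georges, C. Bordenave and A. Knowles, Ann. Probab. **47** (2019) 1653.
12. J. Alt, R. Ducatez and A. Knowles, Ann. Probab. **51** (2023) 277.
13. I. Dumitriu, H.-X. Wang, Z. Wang and Y. Zhu, arXiv:2508.01456.
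14. E. Hiesmayr and T. McKenzie, "The spectral edge of constant degree Erdős–Rényi graphs", arXiv:2309.11007.
15. E. Bordiga, G. Cipolloni and M. Salvi, arXiv:2612.26946.
16. M. Bauer and O. Golinelli, J. Stat. Phys. **103** (2001) 301.
17. V.V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chapter VIII.
18. R.N. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions* (Wiley, 1976), §22.
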